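\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

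\title{A Hele-Shaw problem with free boundary oscillation:\\ failure of stochastic homogenization in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a Hele-Shaw type problem whose free boundary moves with normal velocity $B|\nabla p|+G$, where $B$ and $G$ are positive, Lipschitz, stationary ergodic coefficients. This problem is known to homogenize in one space dimension. We show that homogenization can fail in every dimension $d\geq 3$, even when the interior operator is the Laplacian. In the medium that we construct, convex and concave fronts with the same normal and the same pressure gradient advance at different macroscopic speeds, so there is no continuous effective velocity. Moreover, solutions that start from a flat front almost surely have no limit. The proof is a convex integration scheme for a pair of barriers.
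\end{abstract}

\section{Introduction}\label{S1}

We consider the following free boundary problem in $\R^d$:
\begin{equation}\label{eq:eps}
\left\{
\begin{aligned}
&-\Delta p_\eps=1 &&\quad\text{in }\{p_\eps>0\},\\
&\partial_t p_\eps=B(\eps^{-1}x,\omega)|\nabla p_\eps|^2+G(\eps^{-1}x,\omega)|\nabla p_\eps| &&\quad\text{on }\partial\{p_\eps>0\}.
\end{aligned}
\right.
\end{equation}
The unknown is the pressure $p_\eps(x,t)\geq0$. By the second line, its positivity set expands with normal velocity $B|\nabla p_\eps|+G$. For $B\equiv1$ and $G\equiv0$ this is the Hele-Shaw flow with a source, which arises in models of tissue growth \cite{PQV}. The random coefficients describe a medium that varies on a small scale $\eps$.

If the coefficients are stationary ergodic, one expects $p_\eps$ to converge, as $\eps\to0$, to the solution of a deterministic problem
\begin{equation}\label{eq:hom}
\left\{
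\begin{aligned}
&-\Delta \ol p=1 &&\quad\text{in }\{\ol p>0\},\\
&\partial_t \ol p=\ol V(x,\nabla\ol p)|\nabla \ol p| &&\quad\text{on }\partial\{\ol p>0\}.
\end{aligned}
\right.
\end{equation}
Turanova and Zhang \cite{TZ1} proved this for $d=1$, with a Lipschitz effective velocity $\ol V$. They also allow the elliptic operator and the source to oscillate. In higher dimensions, Kim and Mellet \cite{KM1} treated the Hele-Shaw flow with $G\equiv0$, which can be transformed into an obstacle problem. Whether Hele-Shaw problems without such a variational structure homogenize in random media was asked by Po\v{z}\'ar \cite{Pozar}. Po\v{z}\'ar and Vu \cite{PV} describe it as probably the most important open problem on the homogenization of free boundaries.

We show that for general stationary ergodic media the answer is negative when $d\geq3$. In particular, the homogenization theorem of \cite{TZ1} does not extend to these dimensions.

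\subsection{Assumptions and main results}\label{ss:results}

Our coefficients satisfy the hypotheses of \cite{TZ1}, in the special case of constant interior coefficients and no slow variable.

\begin{assumption}[Coefficients of \eqref{eq:eps}]\label{A}
The probability space $(\Sigma,\mathcal F,\mathbb P)$ carries an ergodic, measure-preserving action $\{\tau_y\}_{y\in\R^d}$. The functions $B,G:\R^d\times\Sigma\to\R$ are measurable and satisfy:
\begin{enumerate}[(i)]
\item $B(y+z,\omega)=B(y,\tau_z\omega)$ and $G(y+z,\omega)=G(y,\tau_z\omega)$ for all $y,z,\omega$;
\item for some $M\geq1$, both take values in $[M^{-1},M]$ and are $M$-Lipschitz in $y$.
\end{enumerate}
\end{assumption}

We write $x=(x',x_d)$. Given a smooth bounded open set $\calO$, the initial pressure $p_0$ solves $-\Delta p_0=1$ in $\calO$ and vanishes outside. We call $\calO$ \emph{normalized} if $0\in\partial\calO$ and $\nabla p_0(0)=-e_d$. Near the origin, such a set has the form $\{x_d<f(x')\}$ with $f(0)=0$ and $\nabla f(0)=0$. It is \emph{convex at the origin} if $D^2f(0)<0$, and \emph{concave at the origin} if $D^2f(0)>0$. A ball and a spherical shell, suitably scaled and placed, are examples of the two kinds.

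We also consider the slab $\{-2<x_d<0\}$, which has a flat front. It is exhausted by the ellipsoids
\[
\calE_R:=\{R^{-2}|x'|^2+(x_d+1)^2<1\},
\]
and by a solution that starts from the slab we mean $\limsup_{R\to\infty}p_\eps^R$, where $p^R_\eps$ starts from $\calE_R$. Solutions are defined in Definition \ref{D.sol}.

\begin{theorem}[Failure of homogenization]\label{thm:main}
Let $d\geq3$. There exist coefficients satisfying Assumption \ref{A}, constants $0<v_-<v_+$, a deterministic sequence $\eps_k\to0$, and an event $\Sigma_0$ of full measure with the following property. Let $\omega\in\Sigma_0$, let $p_\eps$ be solutions of \eqref{eq:eps} with a common initial set, and let $(x,t)$, with $t>0$, lie in a small neighborhood of $(0,0)$ that depends only on this set.
\begin{enumerate}[(i)]
\item\label{it:convex} If the initial set is normalized and convex at the origin, and $x_d>v_-t$, then $p_{\eps_k}(x,t)=0$ for all large $k$.
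\item\label{it:concave} If the initial set is normalized and concave at the origin, and $x_d<v_+t$, then
\[
\liminf_{k\to\infty}p_{\eps_k}(x,t)>0.
\]
\item\label{it:slab} If the initial set is the slab, and $v_-t<x_d<v_+t$, then
\[
\liminf_{k\to\infty}p_{\eps_k}(x,t)=0<\limsup_{k\to\infty}p_{\eps_k}(x,t).
\]
\end{enumerate}
\end{theorem}

Part \ref{it:slab} says that the solutions do not converge. By \ref{it:convex} and \ref{it:concave}, even for smooth bounded data the macroscopic speed is not determined by the position and the pressure gradient.

\begin{corollary}[No effective velocity]\label{cor:main}
Take the coefficients of Theorem \ref{thm:main}, and let $\ol V(x,q)$ be any continuous function that is positive for $q\neq0$. Then there is a ball or a spherical shell $\calO$ such that the following holds. If $p_\eps$ and $\ol p$ solve \eqref{eq:eps} and \eqref{eq:hom} with initial set $\calO$, then for every $\omega\in\Sigma_0$ and every small $t>0$, the functions $p_\eps(\cdot,t,\omega)$ do not converge pointwise to $\ol p(\cdot,t)$.
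\end{corollary}

\subsection{Strategy of proof}

\subsubsection{Two barriers in one medium}

We construct the barriers first and fit the medium to them afterwards. A function $T$ describes a family of fronts $\{T=t\}$ that move with speed $1/|\nabla T|$. The harmonic pressure behind the front through $y$ has a slope $q(y)$ at that point. Suppose that two such functions satisfy, for some $\gamma\in(0,1)$,
\begin{equation}\label{eq:intro}
|\nabla T_1|\,q_1^\gamma>|\nabla T_2|\,q_2^\gamma\quad\text{everywhere}.
\end{equation}
Then one can choose $B,G>0$, point by point, so that $T_1$ is a subsolution and $T_2$ is a supersolution.

We start from two families of planes with nearly the same pressure slope. The first is faster than the second by a fixed factor, so \eqref{eq:intro} fails. The angle between them is positive but arbitrarily small. We then add finitely many corrugations to both families, on finer and finer scales, until \eqref{eq:intro} holds. The result is a medium in which a fast subsolution and a slow supersolution are almost parallel on large scales. The point is that the bounds on $B$ and $G$ do not depend on the angle.

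The main step is Lemma \ref{L.small}. At a small angle, we find a corrugation that twists the two fronts against each other in a direction orthogonal to both normals. The twist increases the angle at second order, and the nonlocal response of the pressure allows us to distribute this gain over the whole period. This is where we need a third dimension.

\subsubsection{The random environment}

Smaller angles require more corrugations. We place the new ones at larger and larger scales, so that the coefficients stay Lipschitz, and we give each of them an independent random phase. Each stage changes the medium only on a small fraction of space, and the limit is stationary ergodic. At some stages the fast barrier is exactly horizontal on large scales, and at others the slow one is. This produces the oscillation in Theorem \ref{thm:main}\ref{it:slab}.

\subsection{Literature review}

Viscosity solutions of the Hele-Shaw problem were introduced by Kim \cite{Kim03}. Well-posedness for inhomogeneous problems in general dimension is treated by Turanova and Zhang in \cite{TZ2}. Periodic homogenization was proved by Kim \cite{Kim07,Kim08} and, for time-dependent media, by Po\v{z}\'ar \cite{Pozar}. The results for random media in \cite{KM1,KM2,PV} rely on the Baiocchi transform \cite{Baiocchi}, and those in \cite{TZ1} on the one-dimensional geometry.

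For nonconvex Hamilton--Jacobi equations, the first counterexample to stochastic homogenization is due to Ziliotto \cite{Z}; see also \cite{FS,FFZ,Jin}. From these works we take the idea of sparse structures, at widely separated scales, that favor two behaviors in turn. Their mechanism, thin channels combined with a saddle of the Hamiltonian, does not seem to be available here. The velocity in \eqref{eq:eps} is isotropic and convex in $\nabla p$, and the pressure gradient is singular at the tip of a thin slow region.

The repeated addition of corrugations comes from Nash \cite{Nash} and from the theory of convex integration \cite{Gromov,MS}. Iterated perturbations of a boundary were used by Wolff \cite{Wolff} to exhibit behavior of harmonic functions in $\R^3$ that is impossible in the plane.

\subsection{Perspectives}

We leave the case $d=2$ open. For bounded initial sets we rule out convergence to a solution of \eqref{eq:hom}, but we do not decide whether $p_\eps$ has a limit of some other kind. Finally, our medium is ergodic but not mixing, and we make no claim about media with decaying correlations.

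\subsection{Outline}

Section \ref{S2} contains the notion of solution and two barrier estimates. In Section \ref{S3} we compute the effect of a corrugation on the pressure. Section \ref{S4} sets up the convex integration scheme, and Section \ref{S5} verifies the condition that drives it. The medium is built in Section \ref{S6}, and the main results are proved in Section \ref{S7}.

\section{Viscosity solutions and barriers}\label{S2}

In this section $V(x,q)$ is continuous and positive for $q\ne0$, and we consider
\begin{equation}\label{eq:gen}
-\Delta p=1\ \text{ in }\{p>0\},\qquad \partial_tp=V(x,\nabla p)|\nabla p|\ \text{ on }\partial\{p>0\}.
\end{equation}
This covers both \eqref{eq:eps} and \eqref{eq:hom}. We write $p^\#$ and $p_\#$ for the upper and lower semicontinuous envelopes of $p$. A \emph{cylinder} is a set $\calQ=\ol D\times[0,t_1]$ with $D$ bounded and open, and $\partial_p\calQ$ is its parabolic boundary.

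\begin{definition}[Barriers]
A function $\phi$ of class $C^2$ near $\calQ$ is a \emph{subbarrier} in $\calQ$ if $-\Delta\phi<1$ on $\calQ\cap\{\phi\geq0\}$, and if $\nabla\phi\neq0$ and $\partial_t\phi<V(x,\nabla\phi)|\nabla\phi|$ on $\calQ\cap\{\phi=0\}$. A \emph{superbarrier} is defined by reversing the two inequalities.
\end{definition}

\begin{definition}[Solution]\label{D.sol}
A locally bounded function $p:\R^d\times[0,\infty)\to[0,\infty)$ is a \emph{solution} of \eqref{eq:gen} with smooth bounded initial set $\calO$ if the following hold.
\begin{enumerate}[(i)]
\item At $t=0$ we have $p^\#=p_\#=p_0$, and $\ol{\{p>0\}}$ has time slice $\ol\calO$. The set $\{p>0\}$ is bounded on bounded time intervals.
\item If $\phi$ is a subbarrier in $\calQ$ and $\phi<p_\#$ on $\partial_p\calQ\cap\{\phi\geq0\}$, then $\phi\leq p$ in $\calQ$.
\item If $\phi$ is a superbarrier in $\calQ$ and $p^\#<\phi$ on $\partial_p\calQ\cap\ol{\{p>0\}}$, then $p\leq\phi_+$ in $\calQ$.
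\end{enumerate}
\end{definition}

\begin{remark}
This is the barrier formulation of \cite[Section 2]{Pozar}, and we use nothing else about solutions, not even uniqueness. Properties (ii) and (iii) hold for viscosity solutions defined by test functions \cite{Kim03,TZ2}, under the usual side conditions that the positivity set is nondecreasing and expands continuously. Indeed, consider the first time at which the strict inequality fails, and an extremum of the difference at that time. By the side conditions, $\phi\geq0$ there, and $\phi=0$ if the solution vanishes. The viscosity inequality then contradicts the definition of a barrier.
\end{remark}

Let $u$ be a smooth function that equals $p_0$ on $\ol\calO$, is negative elsewhere, and stays away from $0$ at infinity.

\begin{lemma}[Short-time bounds]\label{L.short}
Every solution satisfies $p_\#\geq p_0$. For each $\eta\in(0,1)$ there are $C,t_\eta>0$, which depend on $V$ only through upper bounds, such that
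\begin{equation}\label{eq:short}
0\leq p^\#\leq(1+\eta)(u+Ct)\quad\text{on }\ol{\{p>0\}}\cap\{t\leq t_\eta\}.
\end{equation}
For \eqref{eq:eps} with $\calO=\calE_R$ and $R\geq d$, we may replace $u$ by $-x_d$ and take $C,t_\eta$ depending only on $M$ and $d$.
\end{lemma}

\begin{proof}
By Hopf's lemma, $\nabla u\neq0$ near $\partial\calO$. For small $\beta>0$, the function $(1-\beta)u-\beta$ is a subbarrier. If $C$ is large, then $(1+\eta)(u+Ct+\beta)$ is a superbarrier as long as $Ct+\beta$ is small. We compare in a large ball and let $\beta\to0$.

For $\calE_R$ we take $u=\frac{\vartheta}{2}\left(1-(x_d+1)^2-R^{-2}|x'|^2\right)$, where $\vartheta=(1+(d-1)R^{-2})^{-1}\in[\frac12,1]$. Then $-\Delta u=1$ everywhere, $|\nabla u|$ is bounded on $\{u\geq-1\}$ uniformly in $R$, and $u+Ct\leq\vartheta(2Ct-x_d)$.
\end{proof}

\begin{lemma}[Initial speed]\label{L.speed}
Let $\calO$ be normalized and let $v>0$. If $v<V(0,-e_d)$, then $p(vte_d,t)>0$ for all small $t>0$. If $v>V(0,-e_d)$, then $p(vte_d,t)=0$ for all small $t>0$.
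\end{lemma}

\begin{proof}
Take $v'$ strictly between $v$ and $V(0,-e_d)$. In the first case use the lower signs in
\[
\phi=(1\pm\eta)\left(u+v't\pm\eta^2|x|^2\pm\beta\right),
\]
and in the second case the upper signs. Choose $\eta$ small and then $h$ small. Then $\phi$ is a subbarrier, respectively a superbarrier, in $\{|x|\leq h\}\times[0,t_1]$. If $t_1\le t_\eta$ and $(v'+C)t_1\leq\eta^2h^2$, Lemma \ref{L.short} gives the required order on the parabolic boundary for every $\beta>0$. We let $\beta\to0$ and use $u(vte_d)=-vt+O(t^2)$.
\end{proof}

\section{Foliations and their pressure}\label{S3}

We now describe the fronts from which our barriers are made. We first solve a cell problem for a periodic corrugation, and then show that it remains accurate when the corrugation is slowly modulated. Throughout, we use the maximum principle for bounded subharmonic functions in open subsets of a half-space.

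\begin{definition}[Foliation]
A \emph{foliation} with mean gradient $\zeta\in\R^d\setminus\{0\}$ is a smooth function $T:\R^d\to\R$ such that $T-\zeta\cdot y$ and all its derivatives are bounded, and $\inf|\nabla T|>0$. Given $a>0$, its \emph{pressure} $P(\cdot,t)$ is the continuous function that is harmonic in $\{T<t\}$, vanishes elsewhere, and differs from $\frac a{|\zeta|}(t-\zeta\cdot y)_+$ by a bounded function. Its \emph{slope} is $q(y):=|\nabla P(y,T(y))|$.
\end{definition}

By Perron's method and the maximum principle, $P$ exists, is unique, and is nondecreasing in $t$. If $|T-\zeta\cdot y|\leq C$, then
\begin{equation}\label{eq:sandwich}
\frac a{|\zeta|}(t-C-\zeta\cdot y)_+\leq P(y,t)\leq\frac a{|\zeta|}(t+C-\zeta\cdot y)_+ .
\end{equation}
Schauder estimates, applied to $P$ and to its difference quotients in $t$, show that $P$ is smooth on $\{T\leq t\}$. Its derivatives in $(y,t)$ of each positive order are bounded in terms of $a$, $\zeta$ and the bounds on $T$. Since $|\nabla P|$ is subharmonic, $|\nabla P|\leq\sup q$.

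\subsection{The cell problem}

Let $\T=\R/2\pi\mathbb Z$. Fix $\xi\in\R^d\setminus\{0\}$, let $\zeta$ not be parallel to $\xi$, and let $T(y)=\zeta\cdot y+\psi(\xi\cdot y)$ with $\psi:\T\to\R$. By uniqueness of the pressure, the slope has the form
\[
q(y)=a\,\alpha[\zeta,\psi](\xi\cdot y)
\]
for a positive function $\alpha[\zeta,\psi]$ on $\T$, and $\psi\mapsto\alpha[\zeta,\psi]$ commutes with translations of $\T$. We set $\alpha[\zeta,0]=1$ for every $\zeta$.

\begin{lemma}[Cell problem]\label{L.cell}
For each $k\geq1$, the function $\alpha[\zeta,\psi]\in C^{k,1/2}(\T)$ depends smoothly on $\zeta$ and on $\psi\in C^{k+1,1/2}(\T)$. Let $\nu=\zeta/|\zeta|$ and $\rho=|\xi-(\xi\cdot\nu)\nu|$. The derivative in $\psi$ at $\psi=0$ multiplies $e^{ij\varphi}$ by $|j|\rho/|\zeta|$. Moreover,
\begin{equation}\label{eq:rellich}
\frac1{2\pi}\int_\T\alpha[\zeta,\psi]^2\,d\varphi=1 .
\end{equation}
\end{lemma}

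\begin{proof}
The pressure depends only on $\varphi=\xi\cdot y$ and $\zeta\cdot y$. In these variables it solves an elliptic equation with constant coefficients below the periodic graph $\zeta\cdot y=t-\psi(\varphi)$. The first claim is thus the classical smooth dependence of the Dirichlet--Neumann operator on a periodic graph, which follows by flattening and the implicit function theorem.

Let $\psi=\re(ze^{ij\varphi})$ with $j\geq0$, and let $t=0$. To first order in $z$, the front is $\nu\cdot y=-\psi/|\zeta|$ and
\[
P=-a\,\nu\cdot y-\frac a{|\zeta|}\,\psi\bigl((\xi-(\xi\cdot\nu)\nu)\cdot y\bigr)\,e^{j\rho\,\nu\cdot y}.
\]
This gives the multiplier.

For \eqref{eq:rellich}, identify the plane spanned by $\zeta$ and $\xi$ with $\mathbb C$, with coordinate $w=w_1+iw_2$. The function $F=(\partial_1P-i\partial_2P)^2$ is holomorphic and periodic. At infinite depth it tends to its value for $\psi=0$. Along the front, $F\,dw=-|\nabla P|^2\,d\bar w$. By Cauchy's theorem, the vector $\int|\nabla P|^2dy$, taken over one period of the front, equals $a^2$ times the period vector. Its scalar product with $\xi$ gives \eqref{eq:rellich}.
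\end{proof}

\subsection{Modulated corrugations}

\begin{lemma}[Slope after a corrugation]\label{L.mod}
Given $\xi\neq0$, $M\geq1$ and $\delta>0$, there is $\eta>0$ with the following property. Let $T$ be a foliation with slope $q$, and let $\zeta:\R^d\to\R^d$ satisfy
\[
M^{-1}\leq|\nabla T|,\,q\leq M,\qquad |D^2T|\leq\eta,\qquad|\nabla T-\zeta|\leq\eta .
\]
Let $\psi:\R^d\times\T\to\R$ be smooth with bounded derivatives, with $\|\psi\|_{C^3}\leq M$ and $|D_y\psi|\leq\eta$. Suppose that $|\xi\wedge\zeta(y)|\geq M^{-1}$ whenever $\psi(y,\cdot)\not\equiv0$. Then $\tilde T(y)=T(y)+\psi(y,\xi\cdot y)$ is a foliation, and its slope $\tilde q$, for the same $a$, satisfies
\[
\left|\log\frac{\tilde q(y)}{q(y)}-\log\alpha[\zeta(y),\psi(y,\cdot)](\xi\cdot y)\right|\leq\delta\quad\text{for all }y .
\]
\end{lemma}

\begin{proof}
We have $\nabla\tilde T=\zeta+\xi\,\partial_\varphi\psi+O(\eta)$. For small $\eta$ this is bounded away from $0$ in terms of $M$ and $\xi$, so $\tilde T$ is a foliation. Let $P$ and $\tilde P$ be the two pressures. Since $|\tilde T-T|\leq M$,
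\[
P(\cdot,t-M)\leq\tilde P(\cdot,t)\leq P(\cdot,t+M).
\]
Every point of $\{T\geq t-M\}$ is within distance $2M^2$ of $\{T\geq t+M\}$, and $|\nabla P|\leq M$. Hence $P(\cdot,t+M)-P(\cdot,t-M)\leq2M^3$ on the first set, and by the maximum principle everywhere. It follows that
\begin{equation}\label{eq:close}
|\tilde P(\cdot,t)-P(\cdot,t')|\leq2M^3\quad\text{whenever }|t-t'|\leq M .
\end{equation}

Suppose that the conclusion fails along a sequence with $\eta_n\to0$. After translations, it fails at $y=0$, and $T_n(0)=0$. Along a subsequence, $T_n\to\zeta_\infty\cdot y$ and $\psi_n(y,\varphi)\to\psi_\infty(\varphi)$ in $C^2_{\rm loc}$, and $\psi_n(0,\cdot)\to\psi_\infty$ in $C^{2,1/2}$. The fronts are uniformly $C^2$, so the pressures satisfy local $C^{1,1/2}$ estimates up to the boundary.

Thus $P_n(\cdot,0)$ converges, with its gradient, to a Lipschitz harmonic function in a half-space that vanishes on the boundary. This limit is $q_\infty(-\zeta_\infty\cdot y)_+/|\zeta_\infty|$, where $q_\infty=\lim q_n(0)$. Likewise, $\tilde P_n(\cdot,\tilde T_n(0))$ converges to a harmonic function in $\{\zeta_\infty\cdot y+\psi_\infty(\xi\cdot y)<\psi_\infty(0)\}$ that vanishes on the boundary. By \eqref{eq:close}, the two limits differ by a bounded function. The second one therefore solves the cell problem with $a=q_\infty$, and $\tilde q_n(0)\to q_\infty\alpha[\zeta_\infty,\psi_\infty](0)$. This contradicts the continuity of $\alpha$.
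\end{proof}

\section{Waves}\label{S4}

In this section we record, in finite-dimensional terms, what a corrugation does to a pair of foliations. A \emph{state} is a point $X=(\zeta_1,a_1,\zeta_2,a_2)$ of
\[
\calX:=\left((\R^d\setminus\{0\})\times(0,\infty)\right)^2 .
\]
It represents the gradients and slopes of two foliations at one point. The first will be the subsolution and the second the supersolution. We write $\nu_j=\zeta_j/|\zeta_j|$, $\ell_j=\log|\zeta_j|$ and $\lambda_j=\log a_j$, and we let $\theta\in[0,\pi]$ be the angle between $\nu_1$ and $\nu_2$.

\begin{definition}[Wave]\label{D.wave}
Let $\xi\neq0$, and let $S\subset\calX$ be a compact set on which neither $\zeta_1$ nor $\zeta_2$ is parallel to $\xi$. Let $\psi_1,\psi_2:\calX\times\T\to\R$ be smooth and vanish for $X\notin S$. The \emph{wave} with direction $\xi$, profiles $\psi_j$ and support $S$ is the smooth map
\[
W(X,\varphi)=\bigl(\zeta_j+\xi\,\partial_\varphi\psi_j(X,\varphi),\ a_j\alpha_j\bigr)_{j=1,2},\qquad\alpha_j=\alpha[\zeta_j,\psi_j(X,\cdot)](\varphi).
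\]
In a wave with \emph{defect} $b\geq0$, we allow $a_j\alpha_j$ to be replaced by smooth functions $\tilde a_j(X,\varphi)$ that equal $a_j$ for $X\notin S$ and satisfy
\[
1\leq a_1\alpha_1/\tilde a_1\leq e^b,\qquad1\leq\tilde a_2/(a_2\alpha_2)\leq e^b .
\]
A \emph{string} is a finite sequence of waves. It \emph{carries} $U$ into $U'$ if, applied in order and with any phases, it sends every state of $U$ to a state of $U'$.
\end{definition}

Waves have no defect unless we say so.

\subsection{Improvable functions}

Fix $X$ and $\xi$, and let $\rho_j=|\xi-(\xi\cdot\nu_j)\nu_j|$. We use $(\zeta_1,a_1^2,\zeta_2,a_2^2)$ as coordinates on $\calX$. For $z\in\mathbb C^2$ and a smooth real function $F$, set
\[
\mathbf v(z)=\left(iz_j\xi,\ 2a_j^2\rho_j\frac{z_j}{|\zeta_j|}\right)_{j=1,2},\qquad dF=DF\cdot\mathbf v,\qquad Q[F]=D^2F(\mathbf v,\ol{\mathbf v}).
\]
We will use three rules. First, $Q[g(F)]=g'Q[F]+g''|dF|^2$. Second,
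\begin{equation}\label{eq:lambda}
d\lambda_j=\rho_jz_j/|\zeta_j|,\qquad Q[\lambda_j]=-2|d\lambda_j|^2 .
\end{equation}
Third, suppose that $F$ depends only on $(\zeta_1,\zeta_2)$ and that, for real $z$,
\[
F(\zeta_1+z_1\xi,\zeta_2+z_2\xi)=F+L(z)+\tfrac12K(z,z)+O(|z|^3),
\]
with $L$ linear and $K$ symmetric bilinear. Then $dF=iL(z)$ and $Q[F]=K(z,\bar z)$ for complex $z$.

\begin{definition}[Improvable]
A smooth function $\Phi$ is \emph{improvable} at $X$ if there is $\xi$, parallel to neither $\zeta_1$ nor $\zeta_2$, such that the linear form $z\mapsto d\Phi$ is not zero and $Q[\Phi]>0$ for some $z$ in its kernel.
\end{definition}

\begin{lemma}[One wave]\label{L.one}
Let $\Phi$ be improvable at $X_0$. Then there are a neighborhood $\calN$ of $X_0$ and $c>0$ such that the following holds. For every $\chi\in C_c^\infty(\calN;[0,1])$ and every small $A>0$, there is a wave with support $\supp\chi$ that satisfies, for all $X$ and $\varphi$,
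\[
|W(X,\varphi)-X|\leq A/c,\qquad\Phi(W(X,\varphi))\geq\Phi(X)+cA^2\chi(X)^2 .
\]
\end{lemma}

\begin{proof}
Keep $\xi$ fixed. Near $X_0$ we can choose $z=z(X)$ smoothly, with $d\Phi=0$ and $Q[\Phi]\geq8c_0>0$. Let $b=A\chi(X)$ and
\[
\psi_j=\re\left(b\,z_je^{i\varphi}+b^2z_j'e^{2i\varphi}\right),
\]
with $z'(X)$ to be chosen. By Lemma \ref{L.cell}, in the coordinates above,
\[
W=X+b\re\left(\mathbf v(z)e^{i\varphi}\right)+b^2\left(2\re\left(\mathbf v(z')e^{2i\varphi}\right)+R(\varphi)\right)+O(b^3).
\]
Here $R$ is the term of $a_j^2\alpha_j^2$ that is quadratic in $z$. Since $\alpha$ commutes with translations, $R$ contains only the frequencies $0$ and $\pm2$. By \eqref{eq:rellich}, its mean is zero. Using $d\Phi=0$, we obtain
\[
\Phi(W)-\Phi(X)=b^2\left(\tfrac14Q[\Phi]+\re\left((\varkappa+2D\Phi\cdot\mathbf v(z'))e^{2i\varphi}\right)\right)+O(b^3),
\]
where $\varkappa(X)\in\mathbb C$ is smooth and does not depend on $z'$. The form $z'\mapsto D\Phi\cdot\mathbf v(z')$ is not zero, so we can choose $z'(X)$ smoothly to cancel the oscillating term. The right side is then at least $c_0b^2$ for small $A$.
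\end{proof}

\subsection{Moving through a family of sets}

\begin{proposition}[Sweeping]\label{P.sweep}
Let $\Omega\subset\calX$ be open. For $\kappa\in[\kappa_0,\kappa_1]$, let $\Phi_\kappa\in C^\infty(\Omega)$ be jointly continuous in $(\kappa,X)$, and set $U_\kappa=\{\Phi_\kappa>0\}$. Suppose that there is a compact set $L\subset\Omega$ such that $U_\kappa\setminus L$ does not depend on $\kappa$, and each $\Phi_\kappa$ is improvable at every point of $L$.

Let $\eta>0$, and let $E\subset\bigcap_\kappa U_\kappa$ be compact. Then some string carries $U_{\kappa_1}$ into $U_{\kappa_0}$. Each of its waves is supported within distance $\eta$ of $L$, moves states by at most $\eta$, and fixes the states of $E$.
\end{proposition}

\begin{proof}
By compactness, it suffices to find for each $\kappa$ one string that carries $U_{\kappa'}$ into $U_{\kappa''}$ for all $\kappa',\kappa''$ near $\kappa$. Let $L_\kappa=L\cap\{\Phi_\kappa=0\}$, and let $\calN_s$ be its open $s$-neighborhood.

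Cover $L_\kappa$ by the interiors of finitely many sets $\{\chi_l=1\}$, where the $\chi_l$ are as in Lemma \ref{L.one}. We may assume that their supports avoid $E$ and lie within distance $\eta$ of $L$. Choose $s>0$ such that $\ol{\calN_{3s}}\subset\Omega$ and, for each $X\in\calN_{2s}$, some $\chi_l$ equals $1$ on the ball of radius $s$ about $X$. Take the corresponding waves, with $A$ so small that together they move every state by less than $\min\{s,\eta\}$. This string never decreases $\Phi_\kappa$, and on $\calN_{2s}$ it increases $\Phi_\kappa$ by at least some $\beta>0$.

If $\kappa'$ and $\kappa''$ are close to $\kappa$, then $\Phi_{\kappa'}$ and $\Phi_{\kappa''}$ are within $\beta/2$ of $\Phi_\kappa$ on $\calN_{3s}$. Moreover, $U_{\kappa'}$, $U_\kappa$ and $U_{\kappa''}$ coincide outside $\calN_s$, because $|\Phi_\kappa|$ is bounded below on $L\setminus\calN_s$. Let $X\in U_{\kappa'}$ have image $X'$. If $X\in\calN_{2s}$, then $\Phi_{\kappa''}(X')\geq\Phi_{\kappa'}(X)>0$. Otherwise $X$ and $X'$ both lie outside $\calN_s$. Then $X\in U_\kappa$, hence $X'\in U_\kappa$, and hence $X'\in U_{\kappa''}$.
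\end{proof}

\section{Reduction of nearly parallel states}\label{S5}

For $\gamma\in(0,\frac12]$, to be fixed below, define
\[
\Psi:=\ell_1-\ell_2+\gamma(\lambda_1-\lambda_2).
\]
Condition \eqref{eq:intro} reads $\Psi>0$. The goal of this section is to carry states with $\Psi$ slightly negative and $\theta>0$ arbitrarily small into $\{\Psi>0\}$. We first explain why this set is the target.

\begin{lemma}[Fitting the coefficients]\label{L.fit}
There are smooth functions $\mathsf B,\mathsf G:\calX\to(0,\infty)$ such that, on $\{\Psi>0\}$,
\[
1/|\zeta_1|<\mathsf Ba_1+\mathsf G\quad\text{and}\quad1/|\zeta_2|=\mathsf Ba_2+\mathsf G .
\]
\end{lemma}

\begin{proof}
Let $g(a)=(a/a_2)^\gamma/|\zeta_2|$, so that $g(a_1)=e^\Psi/|\zeta_1|$. Set
\[
\mathsf B=\int_0^1g'(a_2+s(a_1-a_2))\,ds,\qquad\mathsf G=g(a_2)-\mathsf Ba_2 .
\]
Then $\mathsf Ba_j+\mathsf G=g(a_j)$ for $j=1,2$. Both functions are positive, since $g$ is increasing and strictly concave with $g(0)=0$.
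\end{proof}

\subsection{Angles bounded below}

\begin{lemma}[Large angles]\label{L.large}
For each $\theta_1\in(0,\pi/2)$ there is $\gamma\in(0,\frac12]$ such that some string carries
\[
U^*:=\{\Psi>0\}\cup\left\{\Psi>-1,\ \ \theta_1\leq\theta\leq\tfrac\pi2,\ \ |\ell_2|,|\gamma\lambda_1|,|\gamma\lambda_2|\leq1\right\}
\]
into $\{\Psi>0\}$.
\end{lemma}

\begin{proof}
Mollifying $(A\sin\theta-\frac12)_+$ for a large $A$, we obtain $g\in C_c^\infty((0,\pi))$ with $g\geq0$, $g''+g\geq-\frac12$, and $g\geq2$ on $[\theta_1,\frac\pi2]$. Let $\chi\in C_c^\infty(\R^3;[0,1])$ equal $1$ on $[-1,1]^3$, and set
\[
\Phi_\kappa=\Psi+\log\bigl(1+\kappa\,\chi(\gamma\ell_2,\gamma\lambda_1,\gamma\lambda_2)\,g(\theta)\bigr),\qquad\kappa\in[0,1].
\]
Then $\Phi_0=\Psi$ and $U^*\subset\{\Phi_1>0\}$. The sign of $\Phi_\kappa$ depends on $\kappa$ only inside a compact set on which $\theta\in\supp g$. By Proposition \ref{P.sweep}, it suffices to show that $\Phi_\kappa$ is improvable whenever $\theta\in\supp g$, provided that $\gamma$ is small.

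In terms of $z_j/|\zeta_j|$, the expressions $d$ and $Q$ of the variables $\ell_j,\lambda_j,\nu_j$ depend only on $\xi,\nu_1,\nu_2$. Thus improvability is an open condition on $\nu_1$, $\nu_2$ and the first two derivatives of $\Phi_\kappa$ in these variables. As $\gamma\to0$, these derivatives are uniformly close to those of one of the functions
\[
\Phi=\log F-\log|\zeta_2|,\qquad F=|\zeta_1|\,g_1(\theta),\qquad g_1=1+\kappa'g,\quad\kappa'\in[0,1].
\]
By compactness, we only need to treat these.

Take $\xi=\nu_2$. Along this direction $\nu_2$ is constant, $|\zeta_2|$ is affine, and $\zeta_1$ stays in a fixed plane, in which $F$ is $1$-homogeneous. We have $d\Phi=dF/F-iz_2/|\zeta_2|$, and this vanishes for $z_1=|\zeta_1|$ and a suitable $z_2$. Then
\[
Q[\Phi]=\frac{Q[F]}F-\frac{|dF|^2}{F^2}+\frac{|z_2|^2}{|\zeta_2|^2}=\frac{g_1+g_1''}{g_1}\sin^2\theta>0 .
\]
A small perturbation makes $\xi$ parallel to neither $\zeta_1$ nor $\zeta_2$.
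\end{proof}

\subsection{Small angles}

For $0<\theta<\pi/2$, let
\[
\sigma:=|\zeta_2|\sin\theta,\qquad\Pi:=\ell_2^4+(\gamma\lambda_1)^4+(\gamma\lambda_2)^4 .
\]
Thus $\sigma$ is the distance from $\zeta_2$ to the line $\R\zeta_1$. The penalty $\Pi$ will keep the states in a fixed compact set. The next lemma is the heart of the paper.

\begin{lemma}[Small angles]\label{L.small}
Let $d\geq3$. There is $\sigma_*>0$, independent of $\gamma$, such that the following holds. Let $X$ satisfy $0<\theta<\pi/2$, $\sigma\leq\sigma_*$ and $\Pi\leq\frac1{16}$. Let $\mu\in[0,1]$, and let $f$ be a smooth function such that, at $X$,
\[
\beta:=\sigma f'(\sigma)\in\left[\tfrac14\sigma^{1/2},1\right]\quad\text{and}\quad\sigma f''(\sigma)\geq-f'(\sigma).
\]
Then $\Phi=\Psi+f(\sigma)-\mu\Pi$ is improvable at $X$.
\end{lemma}

\begin{proof}
The constants $c,C$ are absolute, and $\sigma$ is small. Note that $|\ell_2|,|\gamma\lambda_j|\leq\frac12$, so $\theta$ is comparable to $\sigma$. Write $\zeta_2=h\nu_1-\sigma\mathbf e$, where $h=|\zeta_2|\cos\theta$ and $\mathbf e\perp\nu_1$ is a unit vector. Since $d\geq3$, there is a unit vector $\mathbf e'$ orthogonal to $\nu_1$ and $\mathbf e$. Let
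\[
D:=hf'(\sigma)=\beta\cot\theta .
\]
Then $D$ is comparable to $\beta/\sigma$, and in particular $D\geq1$. For $m\in\{\frac14,\frac12\}$, to be chosen, we take
\[
\xi=n\nu_1+m\mathbf e+m'\mathbf e',\qquad n=-Dm,\qquad m'=\sqrt{1-m^2}.
\]
As $m'\neq0$, this is parallel to neither $\zeta_j$. We write $z_1=|\zeta_1|Y_1$, $z_2=hY_2$ and $Z=Y_1-Y_2$, and we set $n'=(\xi\cdot\nu_2)\cos\theta$ and $\rho'=\rho_2\cos\theta$. Since $\nu_2=\nu_1\cos\theta-\mathbf e\sin\theta$, we have $\rho_1=1$ and
\begin{equation}\label{eq:geom}
n-n'=m(1-\beta)\sin\theta\cos\theta,\qquad\rho'^2=\left(1-m^2+m^2(1-\beta)^2\cos^2\theta\right)\cos^2\theta .
\end{equation}

\emph{Step 1: the function $H=\ell_1-\ell_2+f(\sigma)$.} Replace $\zeta_j$ by $\zeta_j+z_j\xi$, with $z$ real. Up to cubic terms, the increments of $\ell_1$, $\ell_2$ and $\sigma$ are, respectively,
\begin{gather*}
nY_1+\tfrac12(1-n^2)Y_1^2,\qquad n'Y_2+\tfrac12(\rho'^2-n'^2)Y_2^2,\\
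hmZ+\frac{h^2m'^2}{2\sigma}Z^2-hmn\,ZY_1-\frac\sigma2m^2Y_1^2 .
\end{gather*}
For the last one, note that $\zeta_2+z_2\xi$ differs from $-(\sigma\mathbf e+hZ\xi)$ by a multiple of $\nu_1+Y_1\xi$. Hence the square of the new distance is $|\sigma\mathbf e+hZ\xi|^2-(hnZ+\sigma mY_1)^2$, up to cubic terms.

Now let $z$ be complex. We use $hf'm=-n$ and the identity $2\re(Z\ol{Y_1})-|Y_1|^2=|Z|^2-|Y_2|^2$ to obtain $dH=i(n-n')Y_2$ and
\[
Q[H]=\left(n^2+\frac{h^2f'}\sigma m'^2+h^2f''m^2\right)|Z|^2+(1-\beta m^2)|Y_1|^2+(n'^2-n^2-\rho'^2)|Y_2|^2 .
\]
Here $h^2f'/\sigma=D^2/\beta$, $f''\geq-f'/\sigma$ and $m'^2-m^2\geq\frac12$. By \eqref{eq:geom} and $D\sin\theta\leq1$, we also have $|n'^2-n^2|\leq1$. Therefore
\begin{equation}\label{eq:QH}
Q[H]\geq\frac{D^2}{2\beta}|Z|^2-2|Y_2|^2 .
\end{equation}

\emph{Step 2: the condition $d\Phi=0$ forces $Z\neq0$.} Let
\[
b=4\mu\ell_2^3,\qquad\gamma_1=\gamma\left(1-4\mu(\gamma\lambda_1)^3\right),\qquad\gamma_2=\gamma\left(1+4\mu(\gamma\lambda_2)^3\right).
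\]
Then $|b|\leq\frac12$ and $\gamma_1,\gamma_2\in[\frac\gamma2,\frac{3\gamma}2]$. By \eqref{eq:lambda}, $d\lambda_1=Y_1$ and $d\lambda_2=\rho'Y_2$, so
\[
d\Phi=\gamma_1Y_1-\left(\gamma_2\rho'+i\left(bn'-(n-n')\right)\right)Y_2 .
\]
This form is not zero. We take $Y_2=1$ and solve $d\Phi=0$, which gives
\[
Z=\frac{\gamma_2}{\gamma_1}\rho'-1+\frac i{\gamma_1}\bigl(bn-(1+b)(n-n')\bigr).
\]
By \eqref{eq:geom}, the values of $\rho'$ for $m=\frac14$ and $m=\frac12$ differ by at least $c\beta$. Since $\gamma_2/\gamma_1\geq\frac13$, one of the two choices gives $|\re Z|\geq c\beta$, and we fix it. Also $|\im Z|\geq|b|D/4-\sin\theta$ and $\sin\theta\leq C\beta$. Together these yield
\begin{equation}\label{eq:Z}
|Z|^2\geq c\left(\beta^2+b^2D^2\right)\geq c\beta^2\left(1+b^2/\sigma^2\right).
\end{equation}

\emph{Step 3: the remaining terms.} By \eqref{eq:lambda}, the terms of $\Phi$ that involve $\lambda_1$ and $\lambda_2$ contribute at least $-C(1+|Z|^2)$ to $Q[\Phi]$. Since $\mu\ell_2^2\leq C|b|^{2/3}$ and $|n'|\leq CD$,
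\[
Q[\mu\ell_2^4]=b(\rho'^2-n'^2)+12\mu\ell_2^2n'^2\leq C|b|^{2/3}D^2 .
\]
For small $\sigma$, the term $C|Z|^2$ is absorbed by the first term in \eqref{eq:QH}. By \eqref{eq:Z}, we get
\[
Q[\Phi]\geq cD^2\beta\left(1+b^2/\sigma^2\right)-C-C|b|^{2/3}D^2 .
\]
Finally, $\beta\geq\frac14\sigma^{1/2}$ gives
\[
D^2\beta\geq c\,\sigma^{-1/2}\quad\text{and}\quad\beta\left(1+b^2/\sigma^2\right)\geq\beta\,(|b|/\sigma)^{2/3}\geq\tfrac14\sigma^{-1/6}|b|^{2/3}.
\]
Hence $Q[\Phi]>0$ when $\sigma$ is small enough.
\end{proof}

\subsection{An exhausting family}

We now fix the constants. Take $K\in(0,\frac1{16}]$ with $4K^2\leq\sigma_*$. Let $J:\R\to[0,\infty)$ be smooth and convex, with $J'\leq1$ and $\{J=0\}=(-\infty,0]$. Set $K_1=J(K)/2$. We fix $\gamma$ by Lemma \ref{L.large} with $\theta_1=K_1^2/3$.

On $\Omega=\{0<\theta<\pi/2,\ \sigma<1\}$ and for $\kappa\geq1$, define
\[
\Phi_\kappa=\Psi+\sigma^{1/2}-K_1+J(\Theta_\kappa),\qquad\Theta_\kappa=K-\tfrac12\sigma^{1/2}-\Pi+\kappa^{-1}\log\sigma .
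\]
The sets $U_\kappa=\{\Phi_\kappa>0\}$ increase with $\kappa$. We also set
\[
\calC=\left\{\theta\leq\tfrac\pi2,\ \ |\ell_2|,|\gamma\lambda_1|,|\gamma\lambda_2|\leq1,\ \ |\Psi|\leq2\right\},\qquad r=e^{K_1/2},\qquad X^\infty=(r^{-1}e_d,1,e_d,1).
\]
The set $\calC$ is compact, and $X^\infty$ lies in its interior. This state describes two parallel planes with the same slope and with speeds $r>1$ and $1$.

\begin{proposition}[Reduction]\label{P.red}\
\begin{enumerate}[(i)]
\item\label{it:r1} Some string carries $U_1\cap\calC$ into $\{\Psi>0\}$.
\item\label{it:r2} If $1\leq\kappa_0\leq\kappa_1$ and $E\subset U_{\kappa_0}$ is compact, then some string carries $U_{\kappa_1}$ into $U_{\kappa_0}$. Its waves map $\calC$ into $\calC$ and fix the states of $E$.
\item\label{it:r3} There is a neighborhood $\calN\subset\calC$ of $X^\infty$ such that every compact subset of $\calN\cap\{\theta>0\}$ lies in $U_\kappa$ for large $\kappa$.
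\end{enumerate}
\end{proposition}

\begin{proof}
\ref{it:r1} We have $\Theta_1<0$ on $\Omega$, so $\Psi>K_1-\sigma^{1/2}>-1$ on $U_1$. If $X\in U_1\cap\calC$, then either $\sigma\leq K_1^2$ and $\Psi>0$, or $\theta\geq\theta_1$. Thus $U_1\cap\calC\subset U^*$, and Lemma \ref{L.large} applies.

\ref{it:r2} Let $L=\{\Theta_{\kappa_1}\geq0,\ |\Psi|\leq1\}$. Where $\Theta_{\kappa_1}\geq0$, we have
\[
e^{-K\kappa_1}\leq\sigma\leq4K^2,\qquad\Pi\leq K,\qquad|\Phi_\kappa-\Psi|<1 .
\]
Hence $L$ is a compact subset of $\Omega$ and of the interior of $\calC$. Outside $L$, the sign of $\Phi_\kappa$ does not depend on $\kappa\in[\kappa_0,\kappa_1]$.

Fix $X\in L$, and let $\mu=J'(\Theta_\kappa(X))\in[0,1]$ and
\[
f(\sigma)=\left(1-\tfrac\mu2\right)\sigma^{1/2}+\mu\kappa^{-1}\log\sigma .
\]
Since $J$ is convex, at $X$ the function $\Phi_\kappa$ has the same differential as $\Psi+f(\sigma)-\mu\Pi$, and its form $Q$ is at least as large. Clearly $\sigma f'\geq\frac14\sigma^{1/2}$ and $\sigma f''\geq-f'$. If $\mu>0$, then $\kappa^{-1}\leq K/|\log\sigma|\leq K$, so in all cases $\sigma f'\leq2K$. By Lemma \ref{L.small}, $\Phi_\kappa$ is improvable at $X$. We apply Proposition \ref{P.sweep} with a small $\eta$.

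\ref{it:r3} The function $\lim_{\kappa\to\infty}\Phi_\kappa$ extends continuously to $\theta=0$. Its value at $X^\infty$ is $-\frac12K_1-K_1+J(K)=\frac12K_1>0$. So the increasing open sets $U_\kappa$ cover $\calN\cap\{\theta>0\}$ if $\calN$ is small.
\end{proof}

\section{The random environment}\label{S6}

We arrange the strings of Proposition \ref{P.red} into one infinite sequence of waves (Section \ref{ss:seq}). Its initial segments define quasi-periodic media (Section \ref{ss:qp}), each with a fast and a slow barrier (Section \ref{ss:bar}). The random medium is their limit (Section \ref{ss:limit}).

\subsection{The sequence of waves}\label{ss:seq}

\begin{lemma}[Sequence of waves]\label{L.seq}
There are states
\[
X^k=(\zeta_1^k,a_1^k,\zeta_2^k,a_2^k)=(r^{-1}e_d+s_ke_2,\ a_1^k,\ e_d+s_k'e_1,\ a_2^k),\qquad k\geq0,
\]
waves $W_1,W_2,\dots$ whose defects have sum at most $1$, integers $n_0<n_1<\cdots$, and a compact set $\calC'\subset\calX$, such that:
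\begin{enumerate}[(i)]
\item $X^k\to X^\infty$ and $a_1^k\leq1$. Moreover, $s_k=0$ for $k\equiv0$ and $s_k'=0$ for $k\equiv2\pmod4$.
\item\label{it:s2} The string $W_{n_k},\dots,W_1$ carries $X^k$ into $\{\Psi>0\}$, and all the states along the way lie in $\calC'$.
\item\label{it:s3} For $k\geq1$, the string $W_{n_k},\dots,W_{n_{k-1}+1}$ sends $X^k$ to $X^{k-1}$ whenever the phase of $W_{n_k}$ lies outside $I_k=[-2^{-k},2^{-k}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_k=2^{-k}b_0$ with $b_0\le\frac12$ small, and set $a_1^k=e^{-b_k}$ and $a_2^k=e^{b_k}$. Fix $\psi^k\in C^\infty(\T)$ with $(\psi^k)'=1$ outside $I_k$. For a rapidly decreasing sequence $w_l>0$, let $(s_k,s_k')$ run through
\[
(0,w_0),\ (w_1,w_0),\ (w_1,0),\ (w_1,w_2),\ (0,w_2),\ (w_3,w_2),\ (w_3,0),\ \dots
\]
At each step exactly one entry changes, and the other one is not zero.

Suppose that $s'$ changes from $k-1$ to $k$. The other case is the same, with the two foliations and the directions $e_1,e_2$ exchanged. Let $\chi$ be a cutoff supported very near $X^k$, with $\chi(X^k)=1$. The \emph{$k$-th flip} is the wave with
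\[
\xi=e_1,\qquad\psi_1=0,\qquad\psi_2=\chi(X)(s'_{k-1}-s'_k)\psi^k(\varphi),\qquad\tilde a_1=a_1e^{-\chi b_k},\qquad\tilde a_2=a_2e^{\chi b_k}.
\]
If the $w_l$ are small enough, Lemma \ref{L.cell} gives $|\log\alpha_j|\leq\chi b_k$, so the flip has defect $2b_k$. It sends $X^k$ to $X^{k-1}$ for $\varphi\notin I_k$. If $b_0$ and the $w_l$ are small, the image of $\supp\chi\times\T$ lies in $\calN$.

This image also lies in $\{\theta>0\}$. Indeed, the flip does not change the projections of $\zeta_1$ and $\zeta_2$ onto the plane of $e_2$ and $e_d$. These projections are linearly independent near $X^k$, because $s_k\neq0$. By Proposition \ref{P.red}\ref{it:r3}, there is an increasing sequence $\kappa_k\geq1$ such that $X^k\in U_{\kappa_k}$ and the $k$-th flip maps $U_{\kappa_k}\cap\calC$ into itself.

For $k\geq1$, the $k$-th block consists of the $k$-th flip, followed by a string from Proposition \ref{P.red}\ref{it:r2} that carries $U_{\kappa_k}$ into $U_{\kappa_{k-1}}$ and fixes $X^{k-1}$. Block $0$ carries $U_{\kappa_0}\cap\calC$ into $U_1\cap\calC$ and then into $\{\Psi>0\}$. We number the waves in the reverse of the order in which they are applied, so that $W_{n_k}$ is the $k$-th flip. Only the finitely many waves from Proposition \ref{P.red}\ref{it:r1} can take a state out of $\calC$, which gives $\calC'$.
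\end{proof}

\subsection{Quasi-periodic media}\label{ss:qp}

Let $\xi_j$ and $\psi_{j,i}$ be the direction and the profiles of $W_j$. Let $\Sigma=\T^{\mathbb N}$ with the uniform product measure. Given frequencies $1=N_0\geq N_1\geq N_2\geq\dots>0$, we set
\[
\varphi_j(y)=\omega_j+N_j\xi_j\cdot y,\qquad(\tau_y\omega)_j=\varphi_j(y).
\]
Fix $k$. We start from $X_{n_k}(y)=X^k$ and $T_i^{n_k}(y)=\zeta_i^k\cdot y$, and define, for $j=n_k,\dots,1$ and $i=1,2$,
\[
X_{j-1}=W_j(X_j,\varphi_j),\qquad T_i^{j-1}=T_i^j+N_j^{-1}\psi_{j,i}(X_j,\varphi_j).
\]
The medium of stage $k$ is
\[
B_k(y,\omega)=\mathsf B(X_0(y)),\qquad G_k(y,\omega)=\mathsf G(X_0(y)).
\]
It is stationary. We write $T_i=T_i^0$, and we take $a=a_i^k$ in the pressure of $T_i^j$. From now on, $\delta\in(0,\frac1{10})$ is fixed so small that
\[
v_-:=1+6\delta<v_+:=(1-3\delta)r .
\]

\begin{proposition}[Fast and slow foliations]\label{P.fol}
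There are $M\geq1$ and thresholds $\bar N_j=\bar N_j(N_1,\dots,N_{j-1})>0$ such that the following holds for all $k$ and $\omega$, provided that $N_j\leq\bar N_j$ for $j\leq n_k$. The functions $B_k,G_k$ take values in $[M^{-1},M]$ and are $M$-Lipschitz. The $T_i$ are foliations, their slopes $q_i$ satisfy $M^{-1}\leq|\nabla T_i|,q_i\leq M$, and
\begin{equation}\label{eq:subsuper}
\frac1{|\nabla T_1|}\leq(1+\delta)(B_kq_1+G_k),\qquad\frac1{|\nabla T_2|}\geq(1-\delta)(B_kq_2+G_k).
\end{equation}
\end{proposition}

\begin{proof}
For $j\geq1$, let $\eta_j\in(0,1)$ be given by Lemma \ref{L.mod} for the direction $\xi_j$, the accuracy $2^{-j-2}\delta$, and a large constant that depends only on $W_j$ and $\calC'$. Let $\eta_0\in(0,1)$ be so small that changing $\zeta_i$ by $\eta_0$ changes $\ell_i$ by at most $\delta/4$ on $\calC'$. We may assume that $\eta_j$ is decreasing. Let $C_j\geq1$ be a large constant depending only on $W_j$, with $C_0=1$, and set $\eta_j'=2^{-j-1}\eta_j/C_j$.

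\emph{Step 1: separation of scales.} The state $X_j$ is a smooth function of the phases $\varphi_l$ with $l>j$. Consider a partial derivative of order at most $3$ in which $l$ is the largest index that occurs. It is bounded by a constant that depends only on $W_1,\dots,W_l$ and $\calC'$, and not on $k$. Hence, for $m=1,2,3$,
\[
|D_y^mX_j|\leq\sum_{l>j}C_l'\,N_l\,N_j^{m-1},
\]
with $C_l'\geq1$ depending on the same data. With $\bar N_l=2^{-l}\min_{j<l}(\eta_j'N_j)/C_l'$, we obtain
\begin{equation}\label{eq:slow}
|D_y^mX_j|\leq\eta_j'N_j^m\qquad(j\geq0,\ m=1,2,3).
\end{equation}
The case $j=0$ gives the Lipschitz bound on $B_k$ and $G_k$. Their other bounds follow from $X_0\in\calC'$.

Next, differentiating the definition of $T_i^j$ gives
\[
E_j:=\nabla T_i^j-\zeta_i(X_j)=\sum_{l>j}N_l^{-1}D_X\psi_{l,i}(X_l,\varphi_l)\,D_yX_l .
\]
By \eqref{eq:slow} and the choice of $\eta_l'$, we have $|E_j|\leq\eta_j/2$ and $|D_yE_j|\leq\eta_jN_j/2$. Therefore
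\begin{equation}\label{eq:flat}
|\nabla T_i^j-\zeta_i(X_j)|\leq\eta_j,\qquad|D^2T_i^j|\leq\eta_jN_j .
\end{equation}

\emph{Step 2: the slopes.} Let $q_i^j$ be the slope of $T_i^j$, and let $\Delta_j$ be the sum of the defects of the waves $W_l$ with $j<l\leq n_k$. We claim that $T_i^j$ is a foliation and that, with $\delta_j=\sum_{l>j}2^{-l-2}\delta$,
\begin{equation}\label{eq:track}
-\delta_j\leq\log\frac{q_1^j}{a_1(X_j)}\leq\delta_j+\Delta_j,\qquad-\delta_j\leq\log\frac{a_2(X_j)}{q_2^j}\leq\delta_j+\Delta_j .
\end{equation}
This is clear for $j=n_k$. Suppose that it holds for some $j\geq1$. Since $\delta_j+\Delta_j\leq2$, the slope $q_i^j$ is bounded above and below in terms of $\calC'$ alone. By \eqref{eq:slow} and \eqref{eq:flat}, Lemma \ref{L.mod} applies to the foliation $N_jT_i^j(y/N_j)$, with
\[
\zeta(y)=\zeta_i(X_j(y/N_j)),\qquad\psi(y,\varphi)=\psi_{j,i}(X_j(y/N_j),\omega_j+\varphi).
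\]
Slopes are invariant under this rescaling. The lemma and Definition \ref{D.wave} then give \eqref{eq:track} for $j-1$.

For $j=0$, we find $q_1\geq e^{-\delta/4}a_1(X_0)$ and $q_2\leq e^{\delta/4}a_2(X_0)$. By \eqref{eq:flat}, $|\nabla T_i|$ and $|\zeta_i(X_0)|$ differ by a factor of at most $e^{\delta/4}$. Since $\Psi(X_0)>0$ by Lemma \ref{L.seq}\ref{it:s2}, Lemma \ref{L.fit} yields \eqref{eq:subsuper}.
\end{proof}

\subsection{Barriers}\label{ss:bar}

Let $k\geq1$. The function $T_i-\zeta_i^k\cdot y$ and its derivatives are bounded uniformly in $\omega$, by constants that depend on $N_1,\dots,N_{n_k}$. We choose $\eps_k\leq1/k$ so that $\eps_k|T_i-\zeta_i^k\cdot y|\leq1/k$ for all $y$ and $\omega$. We then rescale, and from now on $T_i(x)$ stands for $\eps_kT_i(x/\eps_k)$. Let $P_i$ be its pressure. Proposition \ref{P.fol} remains valid for the rescaled foliations, with coefficients evaluated at $x/\eps_k$, and \eqref{eq:sandwich} holds with $C=1/k$.

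To account for the source in \eqref{eq:eps}, we use the Baiocchi transform
\[
w(x,t)=\int_{T_2(x)}^tP_2(x,s)\,ds,\qquad t\geq T_2(x).
\]
It vanishes on the front together with $\nabla w$ and $\partial_tw$. Differentiating twice gives $\Delta w=q_2|\nabla T_2|\geq M^{-2}$. Since $P_2$ is nondecreasing in time, $0\leq w\leq(t-T_2)P_2$. So $\ol P:=P_2-2M^2w$ satisfies
\begin{equation}\label{eq:Pbar}
-\Delta\ol P\geq2\quad\text{and}\quad(1-\delta)P_2\leq\ol P\leq P_2\qquad\text{where }0\leq t-T_2\leq\frac\delta{2M^2}.
\end{equation}

Let $\Lambda$ be the constant $C$ that Lemma \ref{L.short} provides for the ellipsoids, and let $h_0=\delta/(2M^2(5+2\Lambda))$. Fix a smooth $\chi:\R^{d-1}\to[0,1]$ that equals $1$ for $|x'|\leq\frac12$ and $0$ for $|x'|\geq1$. For $\varrho\geq2$ and $\beta\in(0,h_0]$, define
\[
\chi_-(x)=\chi(x'/\varrho),\qquad\chi_+=1+\Lambda(1-\chi_-),
\]
\begin{align*}
\phi^-(x,t)&=(1-\delta)\,P_1\bigl(x,(1-3\delta)\chi_-(x)\,t-\beta\bigr),\\
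\phi^+(x,t)&=(1+3\delta)\,\ol P\bigl(x,(1+6\delta)\chi_+(x)\,t+\beta\bigr).
\end{align*}
We extend these functions smoothly across their fronts by negative values.

\begin{lemma}[Barriers of stage $k$]\label{L.bar}
There is $\varrho=\varrho_k\geq2$, depending on $N_1,\dots,N_{n_k}$ but not on $\omega$ or $\beta$, such that the following holds for \eqref{eq:eps} with $\eps=\eps_k$ and coefficients $B_k,G_k$. The function $\phi^-$ is a subbarrier in every cylinder with $t_1\leq h_0$. The function $\phi^+$ is a superbarrier in every such cylinder on which $T_2\geq-2h_0$.
\end{lemma}

\begin{proof}
By the choice of $h_0$, the function $\ol P$ is evaluated only where \eqref{eq:Pbar} holds. There, the derivatives of $\ol P$ up to second order are bounded uniformly in $\omega$, and so are those of $P_1$. Hence the derivatives of $\chi_\pm$ produce errors of size $O(1/\varrho)$, with a constant that depends on $k$. Up to these errors, $-\Delta\phi^-=0$ and $-\Delta\phi^+\geq2$.

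Up to the same errors, on the front of $\phi^-$ we have $|\nabla\phi^-|=(1-\delta)q_1$ and, by \eqref{eq:subsuper},
\[
\frac{\partial_t\phi^-}{|\nabla\phi^-|}\leq\frac{1-3\delta}{|\nabla T_1|}\leq(1-2\delta)(B_kq_1+G_k).
\]
On the front of $\phi^+$ we have $|\nabla\phi^+|=(1+3\delta)q_2$ and
\[
\frac{\partial_t\phi^+}{|\nabla\phi^+|}\geq\frac{1+6\delta}{|\nabla T_2|}\geq(1+4\delta)(B_kq_2+G_k).
\]
All the required inequalities thus hold with a fixed margin, and we take $\varrho$ large.
\end{proof}

\subsection{The limiting medium}\label{ss:limit}

We now choose the frequencies, one at a time. Once $N_1,\dots,N_{n_k}$ are fixed, so are $\eps_k$ and $\varrho_k$, and we set $R_k=\max_{1\le l\leq k}2\varrho_l/\eps_l$. Note that $R_k\to\infty$. We require that:
\begin{enumerate}[(a)]
\item $N_j\leq\bar N_j$ for all $j$;
\item the vectors $N_j\xi_j$ are linearly independent over $\mathbb Q$;
\item $N_{n_{k+1}}|\xi_{n_{k+1}}|R_k\leq2^{-k}$ for all $k\geq1$.
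\end{enumerate}
This is possible, since (b) excludes only countably many values at each step.

\begin{proposition}[The random medium]\label{P.med}
There are coefficients $B,G$ that satisfy Assumption \ref{A}, and an event $\Sigma_0$ of full measure, such that for each $\omega\in\Sigma_0$ and all large $k$,
\[
(B,G)(y,\omega)=(B_k,G_k)(y,\omega)\quad\text{for }|y|\leq R_k .
\]
\end{proposition}

\begin{proof}
The action $\tau_y$ preserves the measure. By (b), no nontrivial character of $\Sigma$ is invariant, so the action is ergodic.

Let $\Sigma_0$ be the event that $\omega_{n_{k+1}}\notin[-2^{1-k},2^{1-k}]$ for all large $k$. It has full measure by the Borel--Cantelli lemma. For $\omega\in\Sigma_0$ and large $k$, condition (c) gives $\varphi_{n_{k+1}}(y)\notin I_{k+1}$ for $|y|\leq R_k$. By Lemma \ref{L.seq}\ref{it:s3}, the media of stages $k+1$ and $k$ then agree on this ball.

The set of those $\omega$ for which $(B_k,G_k)$ is eventually constant in $k$ on every ball is invariant, and it contains $\Sigma_0$. We let $(B,G)$ be the limit on this set, and $(1,1)$ elsewhere. Stationarity and the bounds of Proposition \ref{P.fol} pass to the limit.
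\end{proof}

\section{The non-homogenization result}\label{S7}

It remains to compare the solutions with the barriers of Lemma \ref{L.bar}. For curved fronts, the curvature provides the order on the lateral boundary. For the slab, the factors $\chi_\pm$ do.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\omega\in\Sigma_0$. We work in the cylinder
\[
\calQ=\{|x'|\leq\varrho,\ |x_d|\leq h\}\times[0,t_1],
\]
where $h\leq h_0$ and then $t_1\leq h_0$ are chosen small, independently of $k$. In cases \ref{it:convex} and \ref{it:concave} we take $\varrho=h$, so that $\chi_\pm=1$ on $\calQ$. For the slab we take $\varrho=\varrho_k$ and $f\equiv0$. In that case we use $\phi^-$ only for $k\equiv0$, and $\phi^+$ only for $k\equiv2\pmod4$.

In every case, the relevant foliation satisfies $T_1\to x_d/r$, or $T_2\to x_d$, uniformly on $\calQ$ as $k\to\infty$. For the slab this is because $s_k=0$, or $s_k'=0$. By Lemma \ref{L.bar} and Proposition \ref{P.med}, $\phi^-$ and $\phi^+$ are barriers for \eqref{eq:eps} in $\calQ$ when $\eps=\eps_k$ and $k$ is large. We fix $\beta\in(0,h_0]$ and write $p$ for $p_{\eps_k}$, or for $p_{\eps_k}^R$ in the case of the slab.

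\emph{Step 1: the lower bound, for concave sets and the slab.} Let $l^-=(1-\delta)(r\chi_-t-x_d)$. By \eqref{eq:sandwich}, for large $k$,
\begin{equation}\label{eq:phiminus}
\phi^-\leq l^--\beta/2\quad\text{on }\calQ\cap\{\phi^-\geq0\}.
\end{equation}
For small $h$ we have, on $\calQ$,
\[
p_0\geq(1-\tfrac\delta2)(f(x')-x_d)_+,
\]
where for the slab $p_0$ denotes the limit $(-x_d-x_d^2/2)_+$ of the initial pressures of $\calE_R$.

We check that $l^-\leq p_0$ on $\partial_p\calQ$. At $t=0$ this holds because $f\geq0$. On $|x_d|=h$ it holds if $rt_1\leq\delta h/2$. On $|x'|=\varrho$, either $f\geq ch^2\geq rt_1$ (concave case) or $\chi_-=0$ (slab).

By \eqref{eq:phiminus} and Lemma \ref{L.short}, it follows that $\phi^-<p_\#$ on $\partial_p\calQ\cap\{\phi^-\geq0\}$. For the slab this holds for all large $R$, depending on $k$. Hence $p\geq\phi^-$ in $\calQ$. We let $R\to\infty$ in the case of the slab, then $k\to\infty$, and then $\beta\to0$. By \eqref{eq:sandwich},
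\begin{equation}\label{eq:lower}
\liminf_kp_{\eps_k}(x,t)\geq(1-\delta)(v_+t-x_d)\qquad\text{for }|x'|,|x_d|\leq h,\ t\leq t_1 .
\end{equation}

\emph{Step 2: the upper bound, for convex sets and the slab.} Let $l^+=(1+\delta)(\chi_+t-x_d)$. By \eqref{eq:sandwich}, \eqref{eq:Pbar} and $(1+3\delta)(1-\delta)>1+\delta$, for large $k$,
\begin{equation}\label{eq:phiplus}
\phi^+\geq l^++\beta/2\quad\text{on }\calQ\cap\{l^+\geq0\}.
\end{equation}
We apply Lemma \ref{L.short} with $\eta=\delta/4$. For small $h$ and $t_1$, it gives
\[
0\leq p^\#\leq(1+\tfrac\delta2)(f(x')-x_d+Ct)\quad\text{on }\calQ\cap\ol{\{p>0\}},
\]
with $C$ independent of $k$, and with $C=\Lambda$ for the slab.

We check that $p^\#\leq l^+$ on $\partial_p\calQ\cap\ol{\{p>0\}}$. At $t=0$ this holds because $f\leq0$. If $Ct_1\leq\delta h/4$, then it holds on $x_d=-h$, and $\ol{\{p>0\}}$ does not reach $x_d=h$. On $|x'|=\varrho$, either $f\leq-ch^2\leq-Ct_1$ (convex case) or $\chi_+\geq\Lambda$ (slab).

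By \eqref{eq:phiplus}, we may apply Definition \ref{D.sol}(iii), and we obtain $p\leq(\phi^+)_+$ in $\calQ$. For the slab this holds for all $R\geq d$. Since $(\phi^+)_+$ vanishes where $T_2\geq v_-\chi_+t+\beta$, and $\beta$ is arbitrary,
\begin{equation}\label{eq:upper}
p_{\eps_k}(x,t)=0\ \text{ for all large }k\qquad\text{if }|x'|,|x_d|\leq h,\ t\leq t_1\text{ and }x_d>v_-t .
\end{equation}

Now \eqref{eq:upper} proves \ref{it:convex}, and \eqref{eq:lower} proves \ref{it:concave}. For the slab, \eqref{eq:lower} holds along $k\equiv0$ and \eqref{eq:upper} holds along $k\equiv2\pmod4$, which proves \ref{it:slab}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Suppose first that $\ol V(0,-e_d)>v_-$. Take a normalized ball and $v\in(v_-,\ol V(0,-e_d))$. For small $t>0$, Lemma \ref{L.speed} gives $\ol p(vte_d,t)>0$, whereas $p_{\eps_k}(vte_d,t)\to0$ by Theorem \ref{thm:main}\ref{it:convex}.

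Otherwise, take a normalized spherical shell with the origin on its inner boundary, and $v\in(v_-,v_+)$. For small $t>0$, Lemma \ref{L.speed} gives $\ol p(vte_d,t)=0$, whereas $\liminf_kp_{\eps_k}(vte_d,t)>0$ by Theorem \ref{thm:main}\ref{it:concave}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baiocchi} C.~Baiocchi, \emph{Su un problema di frontiera libera connesso a questioni di idraulica}, Ann. Mat. Pura Appl., 92 (1972).

\bibitem{FFZ} W.~M. Feldman, J.-B. Fermanian, and B.~Ziliotto, \emph{An example of failure of stochastic homogenization for viscous Hamilton--Jacobi equations without convexity}, J. Differential Equations, 280 (2021).

\bibitem{FS} W.~M. Feldman and P.~E. Souganidis, \emph{Homogenization and non-homogenization of certain non-convex Hamilton--Jacobi equations}, J. Math. Pures Appl., 108 (2017).

\bibitem{Gromov} M.~Gromov, \emph{Partial Differential Relations}, Springer, 1986.

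\bibitem{Jin} G.~Jin, \emph{Adding viscosity can destroy stochastic homogenization of quasiconvex Hamilton--Jacobi equations}, arXiv:2612.01450 (2026).

\bibitem{Kim03} I.~C. Kim, \emph{Uniqueness and existence results on the Hele-Shaw and the Stefan problems}, Arch. Ration. Mech. Anal., 168 (2003).

\bibitem{Kim07} I.~C. Kim, \emph{Homogenization of the free boundary velocity}, Arch. Ration. Mech. Anal., 185 (2007).

\bibitem{Kim08} I.~C. Kim, \emph{Homogenization of a model problem on contact angle dynamics}, Comm. Partial Differential Equations, 33 (2008).

\bibitem{KM1} I.~C. Kim and A.~Mellet, \emph{Homogenization of a Hele-Shaw problem in periodic and random media}, Arch. Ration. Mech. Anal., 194 (2009).

\bibitem{KM2} I.~C. Kim and A.~Mellet, \emph{Homogenization of one-phase Stefan-type problems in periodic and random media}, Trans. Amer. Math. Soc., 362 (2010).

\bibitem{MS} S.~M\"uller and V.~\v{S}ver\'ak, \emph{Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math., 157 (2003).

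\bibitem{Nash} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math., 60 (1954).

\bibitem{PQV} B.~Perthame, F.~Quir\'os, and J.~L. V\'azquez, \emph{The Hele-Shaw asymptotics for mechanical models of tumor growth}, Arch. Ration. Mech. Anal., 212 (2014).

\bibitem{Pozar} N.~Po\v{z}\'ar, \emph{Homogenization of the Hele-Shaw problem in periodic spatiotemporal media}, Arch. Ration. Mech. Anal., 217 (2015); arXiv:1305.4079.

\bibitem{PV} N.~Po\v{z}\'ar and G.~T.~T. Vu, \emph{Long-time behavior of the one-phase Stefan problem in periodic and random media}, Discrete Contin. Dyn. Syst. Ser. S, 11 (2018); arXiv:1702.07119.

\bibitem{TZ1} O.~Turanova and Y.~P. Zhang, \emph{A Hele-Shaw problem with interior and free boundary oscillation: well-posedness and homogenization}, arXiv:2508.13441 (2025).

\bibitem{TZ2} O.~Turanova and Y.~P. Zhang, \emph{Well-posedness of a Hele-Shaw problem in general dimensions}, arXiv:2607.20395 (2026).

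\bibitem{Wolff} T.~H. Wolff, \emph{Counterexamples with harmonic gradients in $\R^3$}, in Essays on Fourier Analysis in Honor of Elias M. Stein, Princeton University Press, 1995.

\bibitem{Z} B.~Ziliotto, \emph{Stochastic homogenization of nonconvex Hamilton--Jacobi equations: a counterexample}, Comm. Pure Appl. Math., 70 (2017).

\end{thebibliography}

\end{document}
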